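\documentclass[12pt]{article}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Ni}{\mathbb{N}}
\newcommand{\Ri}{\mathbb{R}}
\newcommand{\cl}{\mathcal{L}}
\DeclareMathOperator{\BD}{BD}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of resolvent convergence for abstract
Dirichlet-to-Neumann operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ter Elst, Gordon and Waurick proved that the inverses of the
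Dirichlet-to-Neumann operators of abstract divergence form problems
converge if the potentials and the inverses of the compressed leading
coefficients converge in the weak operator topology. We derive this theorem
from one explicit corrector and the Lax--Milgram estimate. The argument
needs neither a first-order system nor the extraction of a subsequence,
and it shows that the uniform upper bound on the leading coefficients can
be omitted. We also give a short proof of their theorem for non-coercive
potentials.
\end{abstract}

Keywords: Dirichlet-to-Neumann operator, resolvent convergence, corrector,
weak operator topology.

MSC 2020: 47A07, 35B27, 35J25.

\section{Introduction} \label{S1}

The Dirichlet-to-Neumann operator records what can be seen of an elliptic
equation from the boundary. In homogenization and in inverse problems one
needs to know how it behaves when the coefficients oscillate.

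Consider first a bounded Lipschitz domain $\Omega \subset \Ri^d$ with
boundary $\Gamma$, and bounded coercive coefficients $a$ and $m$. Given
$\psi \in L_2(\Gamma)$, let $u \in H^1(\Omega)$ solve
\[
- \dive (a \grad u) + m u = 0 \mbox{ on } \Omega
\quad \mbox{and} \quad
\nu \cdot a \grad u = \psi \mbox{ on } \Gamma .
\]
The inverse of the Dirichlet-to-Neumann operator maps $\psi$ to the trace
of~$u$. So it equals $j T^{-1} j^*$, where
$j \colon H^1(\Omega) \to L_2(\Gamma)$ is the trace and $T$ is the bounded
operator on $H^1(\Omega)$ which represents the form of the equation.

Ter Elst, Gordon and Waurick \cite{EGW} replaced $\grad$ and $\dive$ by
closed operators $G$ and $D$ between Hilbert spaces $H_0$ and $H_1$. Using
the boundary data spaces of Picard, Trostorff and Waurick, they associated
a Dirichlet-to-Neumann operator $\Lambda_H$ with $-DaG + m$. Their main
result, \cite{EGW} Theorem~4.2, concerns the case that $\dom(G)$ embeds
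compactly into~$H_0$. It states that $\Lambda_H^{-1}$ depends continuously
on $m$ and on the inverse of the compression of $a$ to $\ran(G)$, all in the
weak operator topology. For a compact trace one even has norm convergence.

The proof in \cite{EGW} rewrites the equation as a first-order system and
reduces this system to $H_0 \times \ran(G)$. It then determines the adjoint
of the reduced divergence, proves a second compact embedding for its domain
and applies a convergence lemma for perturbations of skew-adjoint operators
(\cite{EGW} Lemmas~4.4 and~4.5 and Proposition~4.6). A later version of that
convergence lemma is \cite{STW} Lemma~14.1.2. We know of no other proof of
the theorem. For $H$-convergent conductivities on Lipschitz domains, norm
convergence of Neumann-to-Dirichlet maps is due to Rondi~\cite{Rondi}.

None of these steps is needed. Given the solution $u$ of the limit problem,
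we write down an element $w_n$ whose flux $a_n G w_n$ has exactly the same
component in $\ran(G)$ as $aGu$. The hypothesis gives at once that
$w_n \to u$ weakly. If $w_n$ is inserted into the $n$-th equation, then the
leading terms cancel, and the remaining error tends to zero in norm by
compactness. Coercivity completes the proof. Since the leading terms are
never estimated, we do not use the assumption $\sup_n \|a_n\| < \infty$,
which in \cite{EGW} makes the first-order systems uniformly coercive.

The ingredients have a history. Correctors and oscillating test functions
are classical in homogenization, see Murat and Tartar \cite{MT}. Weak
convergence of inverses is the abstract $G$-convergence of \cite{ZKON}, and
its stability under lower order terms is a familiar principle in that
theory. The formula for $w_n$ is suggested by the factorization of the
solution operator for $m = 0$ in \cite{TW} Theorem~3.1, which also underlies
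\cite{Waurick} and \cite{BW}. The description of an operator by a form and a
map $j$ is that of Arendt and ter Elst \cite{AE}. It is established for
$\Lambda_H$ in \cite{EGW} Propositions~3.6 and~5.10. Our contribution is the
observation that an exact corrector in this description gives the whole
theorem.

In Section~\ref{S2} we recall the definition of $\Lambda_H$ and obtain its
form description from a single computation. Section~\ref{S3} contains the
proof of the main theorem. In Section~\ref{S4}, which is not needed for the
main theorem, we treat the result for non-coercive potentials, \cite{EGW}
Theorem~6.4. There we keep the strategy of \cite{EGW} and only shorten it.
No result of \cite{EGW} is used in our proofs.

\section{The Dirichlet-to-Neumann operator and its form} \label{S2}

All Hilbert spaces are complex and domains of operators carry the graph
norm. A bounded operator $S$ on a Hilbert space is {\bf coercive} if
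$\RRe S \geq \mu I$ for some $\mu > 0$. By the Lax--Milgram lemma $S$ is then
invertible, with $\|S^{-1}\| \leq \mu^{-1}$. We also use the Riesz--Schauder
theorem: if $K$ is compact, then $I - K$ has closed range, and $I-K$ is
invertible if it is injective.

The following setting, taken from \cite{EGW}, is fixed for the whole paper.
Let $H_0$ and $H_1$ be Hilbert spaces. Let
$G \colon \dom(G) \subset H_0 \to H_1$ and
$D \colon \dom(D) \subset H_1 \to H_0$ be closed and densely defined, with
$-G^* \subset D$. Then $\mathring{D} = -G^*$ and $\mathring{G} = -D^*$ are
closed restrictions of $D$ and~$G$. Write $V = \dom(G)$ and let
$\tau \colon V \to H_0$ be the inclusion. The {\bf boundary data spaces} are
defined by the orthogonal decompositions
\[
V = \dom(\mathring{G}) \oplus \BD(G)
\quad \mbox{and} \quad
\dom(D) = \dom(\mathring{D}) \oplus \BD(D) ,
\]
and $\pi_{\BD(G)}$ and $\pi_{\BD(D)}$ are the orthogonal projections onto
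them. Finally, let $H$ be a Hilbert space, let $\kappa \in \cl(\BD(G),H)$ be
injective with dense range and put $j = \kappa \pi_{\BD(G)} \in \cl(V,H)$.
Then $\ker j = \dom(\mathring{G})$, the operator $j^*$ is injective and
$j^* \psi = \kappa^* \psi \in \BD(G)$ for all $\psi \in H$.

Every $w \in \BD(G)$ satisfies
\begin{equation} \label{eBD}
Gw \in \BD(D) \quad \mbox{and} \quad DGw = w .
\end{equation}
Indeed, $(Gw, \mathring{G} v)_{H_1} = -(w,v)_{H_0}$ for all
$v \in \dom(\mathring{G})$. Since $(\mathring{G})^* = -D$, this gives
$Gw \in \dom(D)$ and $DGw = w$. Therefore
$(Gw,q)_{\dom(D)} = (Gw,q)_{H_1} - (w, G^* q)_{H_0} = 0$ for all
$q \in \dom(\mathring{D})$.

\begin{definition} \label{dDtN}
Let $a \in \cl(H_1)$ be coercive and let $m \in \cl(H_0)$. Set
\[
W = \{ u \in \dom(DaG) : DaGu = mu \} .
\]
The {\bf Dirichlet-to-Neumann graph in $H$} of $-DaG + m$ is
\[
\Lambda_H = \{ (ju,\psi) : u \in W, \; \psi \in H \mbox{ and }
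   \pi_{\BD(D)} aGu = G \kappa^* \psi \} .
\]
\end{definition}

This is the graph of \cite{EGW} Section~5. For coercive $m$ it is the graph
of the operator in \cite{EGW} Definition~3.3. We identify operators with
their graphs.

Define $T \in \cl(V)$ by
\begin{equation} \label{eT}
(Tu,v)_V = (aGu,Gv)_{H_1} + (mu,v)_{H_0} .
\end{equation}

\begin{lemma} \label{lform}
$\Lambda_H = \{ (ju,\psi) : u \in V, \; \psi \in H \mbox{ and }
Tu = j^* \psi \}$.
\end{lemma}
\begin{proof}
Let $u \in V$ and $\psi \in H$, and put $w = j^* \psi = \kappa^* \psi$. The
equation $Tu = w$ says that
\[
(aGu - Gw, Gv)_{H_1} = - (mu - w, v)_{H_0}
\]
for all $v \in V$. Since $\mathring{D} = -G^*$, this means that
\[
aGu - Gw \in \dom(\mathring{D})
\quad \mbox{and} \quad
D(aGu - Gw) = mu - w .
\]
By (\ref{eBD}) the first condition holds if and only if $aGu \in \dom(D)$
and $\pi_{\BD(D)} aGu = Gw$, and the second one then reads $DaGu = mu$.
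\end{proof}

If $m$ is coercive too, then so is $T$, and Lemma~\ref{lform} gives
\begin{equation} \label{einv}
\Lambda_H^{-1} = j T^{-1} j^* .
\end{equation}
In this case $\Lambda_H$ is an operator. For if $Tu = j^* \psi$ and
$ju = 0$, then $(Tu,u)_V = (\psi,ju)_H = 0$, so $u = 0$ and $\psi = 0$.

\section{Resolvent convergence} \label{S3}

From here on we assume that the inclusion $\tau \colon V \to H_0$ is
compact. We give $\ran(G)$ the norm of~$H_1$.

\begin{lemma} \label{lE}
The space $\ran(G)$ is closed, and there is an $E \in \cl(\ran(G),V)$ with
$GEq = q$ for all $q \in \ran(G)$.
\end{lemma}
\begin{proof}
The operator $L = I - \tau^* \tau$ on $V$ satisfies
$(Lu,v)_V = (Gu,Gv)_{H_1}$ for all $u,v \in V$. Hence $\ker L = \ker G$ and
$\|Lu\|_V \leq \|Gu\|_{H_1}$. Since $L$ has closed range, it is bounded below
on $(\ker G)^{\perp_V}$. So $G$ is an isomorphism from this space onto
$\ran(G)$. Let $E$ be its inverse.
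\end{proof}

Let $\iota \colon \ran(G) \to H_1$ be the inclusion. If $a \in \cl(H_1)$ is
coercive, then $\iota^* a \iota$ is coercive, and hence invertible, on
$\ran(G)$. The next theorem is \cite{EGW} Theorem~4.2 without the
hypothesis $\sup_n \|a_n\| < \infty$.

\begin{theorem} \label{tmain}
Let $\mu > 0$. Let $a,a_1,a_2,\ldots \in \cl(H_1)$ and
$m,m_1,m_2,\ldots \in \cl(H_0)$ all have real part at least $\mu I$. Denote
by $\Lambda_H^{(n)}$ and $\Lambda_H$ the Dirichlet-to-Neumann operators in
$H$ of $-Da_nG + m_n$ and $-DaG + m$. Assume that
\[
m_n \to m
\quad \mbox{and} \quad
(\iota^* a_n \iota)^{-1} \to (\iota^* a \iota)^{-1}
\]
in the weak operator topology. Then
$(\Lambda_H^{(n)})^{-1} \to \Lambda_H^{-1}$ in the weak operator topology,
and in the norm of $\cl(H)$ if $\kappa$ is compact.
\end{theorem}

We record two elementary facts before the proof.

\begin{lemma} \label{lwot}
Let $X$ and $Y$ be Hilbert spaces and let $S_n \to S$ in the weak operator
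topology on $\cl(X)$.
\begin{enumerate}
\item If $x_n \to x$ in $X$, then $S_n x_n \to Sx$ weakly.
\item If $K \in \cl(X,Y)$, then $K S_n K^* \to K S K^*$ in the weak operator
topology, and in norm if $K$ is compact.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence $(S_n)_{n \in \Ni}$ is bounded by the uniform boundedness
principle. This gives~(a), and the first part of~(b) is clear. If $K$ is
compact, then the bounded sequence $(K S_n)_{n \in \Ni}$ converges strongly
to $KS$, hence uniformly on the relatively compact set
$\{ K^* y : \|y\|_Y \leq 1 \}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tmain}.}]
Define $T_n$ by (\ref{eT}) with the coefficients $a_n$ and $m_n$. Then
$\RRe T_n \geq \mu I$. By (\ref{einv}) and Lemma~\ref{lwot}(b) with $K = j$,
it suffices to show that $T_n^{-1} f \to T^{-1} f$ weakly for every
$f \in V$.

Write $u = T^{-1} f$, $b_n = \iota^* a_n \iota$ and $b = \iota^* a \iota$.
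Define the {\bf corrector}
\[
w_n = u + E (b_n^{-1} - b^{-1}) \, b \, Gu .
\]
By hypothesis $w_n \to u$ weakly in~$V$. Moreover,
$Gw_n = b_n^{-1} b \, Gu$, so $b_n G w_n = b \, Gu$. In other words,
$(a_n G w_n, Gv)_{H_1} = (aGu,Gv)_{H_1}$ for all $v \in V$. Thus the leading
terms in $T_n w_n - Tu$ cancel and
\[
T_n w_n - f = \tau^* (m_n w_n - m u) .
\]
Since $\tau$ is compact, $w_n \to u$ in~$H_0$. Hence $m_n w_n \to mu$ weakly
in $H_0$ by Lemma~\ref{lwot}(a). Since $\tau^*$ is compact as well,
\begin{equation} \label{ecorr}
\|w_n - T_n^{-1} f\|_V
\leq \mu^{-1} \|\tau^* (m_n w_n - m u)\|_V \to 0 .
\end{equation}
Therefore $T_n^{-1} f \to u$ weakly in~$V$.
\end{proof}

The estimate (\ref{ecorr}) says more than the theorem: it describes the
solutions $T_n^{-1} f$ up to an error which tends to zero in the norm
of~$V$. The next example shows that a uniform bound on the $a_n$ does not
follow from the remaining hypotheses.

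\begin{example} \label{xcontrast}
Let $H_0 = H_1 = L_2(0,1)$ and let $G = D$ be the derivative with domain
$H^1(0,1)$. Then $\ran(G) = H_1$. Put $a_n(x) = 1$ if the fractional part of
$nx$ is less than $\frac12$, and $a_n(x) = n$ otherwise. Then
$1/a_n \to \frac12$ weakly$^*$ in $L_\infty(0,1)$. So Theorem~\ref{tmain}
applies with $a = 2$ and $m_n = m = 1$, although $\|a_n\| = n$.
\end{example}

\section{Resolvent convergence for non-coercive potentials} \label{S4}

We continue to assume that $\tau$ is compact, but now allow arbitrary
bounded potentials. Let $a,a_1,a_2,\ldots \in \cl(H_1)$ be coercive.
Following \cite{EGW}, the sequence $(a_n)_{n \in \Ni}$ {\bf converges to $a$
independent of the boundary conditions} if it has this property: whenever
$n_1 < n_2 < \ldots$ and $u_k \in \dom(D a_{n_k} G)$ are such that
$u_k \to u$ weakly in $V$ and $(D a_{n_k} G u_k)_{k \in \Ni}$ converges
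weakly in $H_0$, then $a_{n_k} G u_k \to aGu$ weakly in~$H_1$.

It is convenient to give the limit objects the index $\infty$ and to write
$\overline{\Ni} = \Ni \cup \{ \infty \}$. The following is \cite{EGW}
Theorem~6.4.

\begin{theorem} \label{tnc}
Let $\mu > 0$. For all $n \in \overline{\Ni}$ let $a_n \in \cl(H_1)$ and
$m_n \in \cl(H_0)$ satisfy $\RRe a_n \geq \mu I$ and
$\ker(m_n - D a_n \mathring{G}) = \{0\}$, and let $\Lambda_H^{(n)}$ be the
Dirichlet-to-Neumann graph in $H$ of $-Da_nG + m_n$. Assume that
$(a_n)_{n \in \Ni}$ is bounded and converges to $a_\infty$ independent of
the boundary conditions, and that $m_n \to m_\infty$ in the weak operator
topology. Then there is an $\omega > 0$ with the following properties.
\begin{enumerate}
\item The $\Lambda_H^{(n)}$ are sectorial operators with vertex $-\omega$
and a common semi-angle.
\item If $\lambda \geq \omega$, then every $\lambda I + \Lambda_H^{(n)}$ has
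an inverse in $\cl(H)$, and
\[
(\lambda I + \Lambda_H^{(n)})^{-1}
\to (\lambda I + \Lambda_H^{(\infty)})^{-1}
\]
in the weak operator topology.
\item If $\kappa$ is compact, then the convergence in~\textup{(b)} holds in
norm.
\end{enumerate}
\end{theorem}

The hypotheses of the theorem are in force for the rest of this section. For
$n \in \overline{\Ni}$ let $W_n$ and $T_n$ be as in Section~\ref{S2}, with
the coefficients $a_n$ and~$m_n$. Testing (\ref{eT}) with
$v \in \dom(\mathring{G})$ and using $(\mathring{G})^* = -D$ gives
\begin{equation} \label{eW}
W_n = \{ u \in V : T_n u \in \BD(G) \} .
\end{equation}
In particular $W_n$ is a closed subspace of~$V$. The hypothesis on the
kernels says that $W_n \cap \ker j = \{0\}$. The number
$c = \mu + \sup_{n \in \overline{\Ni}} \|m_n\|$ is finite, and
\begin{equation} \label{eG}
\RRe (T_n u,u)_V + c \|u\|_{H_0}^2 \geq \mu \|u\|_V^2
\end{equation}
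for all $n \in \overline{\Ni}$ and $u \in V$.

The convergence of the $a_n$ enters only through the next lemma.

\begin{lemma} \label{llimit}
Let $n_1 < n_2 < \ldots$, let $u_k \in W_{n_k}$ and suppose that
$u_k \to u$ weakly in~$V$. Then $T_{n_k} u_k \to T_\infty u$ weakly in $V$,
and $u \in W_\infty$.
\end{lemma}
\begin{proof}
By the compactness of $\tau$ and Lemma~\ref{lwot}(a) one has
$D a_{n_k} G u_k = m_{n_k} u_k \to m_\infty u$ weakly in~$H_0$. Hence
$a_{n_k} G u_k \to a_\infty Gu$ weakly in~$H_1$. The first claim now follows
from (\ref{eT}), and the second from~(\ref{eW}).
\end{proof}

The second lemma merges \cite{EGW} Lemmas~6.5 and~6.6.

\begin{lemma} \label{lell}
There is an $\omega > 0$ such that
$\RRe (T_n u,u)_V + \omega \|ju\|_H^2 \geq \frac{\mu}{2} \|u\|_V^2$ for all
$n \in \overline{\Ni}$ and $u \in W_n$.
\end{lemma}
\begin{proof}
Otherwise, for every $k \in \Ni$ the inequality with $\omega = k$ fails for
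some $n_k \in \overline{\Ni}$ and some $u_k \in W_{n_k}$ with
$\|u_k\|_V = 1$. Then (\ref{eG}) gives
\[
\tfrac{\mu}{2} + k \|j u_k\|_H^2 < c \|u_k\|_{H_0}^2 \leq c .
\]
Along a subsequence $u_k \to u$ weakly in $V$, and $(n_k)$ is constant or
strictly increasing. The displayed inequality and the compactness of $\tau$
show that $ju = 0$ and $u \neq 0$. Let $n = \lim n_k \in \overline{\Ni}$.
Then $u \in W_n$, by the closedness of $W_n$ in the first case and by
Lemma~\ref{llimit} in the second. This contradicts
$W_n \cap \ker j = \{0\}$.
\end{proof}

The existence of the resolvents will come from the Fredholm alternative, an
idea used for such forms in~\cite{AEKS}.

\begin{proof}[{\bf Proof of Theorem~\ref{tnc}.}]
Take $\omega$ from Lemma~\ref{lell}.

`(a)'. Let $(\varphi,\psi) \in \Lambda_H^{(n)}$. By Lemma~\ref{lform} there
is a $u \in V$ with $ju = \varphi$ and $T_n u = j^* \psi$, and $u \in W_n$
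by~(\ref{eW}). If $\varphi = 0$, then $u = 0$ and so $\psi = 0$. Hence
$\Lambda_H^{(n)}$ is an operator. In general, the number
\[
z = (\psi + \omega \varphi, \varphi)_H = (T_n u,u)_V + \omega \|ju\|_H^2
\]
satisfies $|\IIm z| \leq M \|u\|_V^2 \leq 2 M \mu^{-1} \RRe z$, where
$M = 1 + \sup_{k \in \overline{\Ni}} \|T_k\| < \infty$.

`(b)' and `(c)'. Put $S_n = T_n + \lambda j^* j$. If $S_n u \in \BD(G)$,
then $u \in W_n$ by (\ref{eW}), so Lemma~\ref{lell} gives
\begin{equation} \label{eapriori}
\|u\|_V \leq 2 \mu^{-1} \|S_n u\|_V .
\end{equation}
In particular $S_n$ is injective. By (\ref{eG}) it differs from a coercive
operator by the compact operator $c \, \tau^* \tau$. So $S_n$ is invertible.
Lemma~\ref{lform} gives
$\lambda I + \Lambda_H^{(n)} = \{ (ju,\psi) : S_n u = j^* \psi \}$, and
therefore
\[
(\lambda I + \Lambda_H^{(n)})^{-1}
= j S_n^{-1} j^*
= j (S_n^{-1} \pi_{\BD(G)}) j^* .
\]
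Let $f \in \BD(G)$. The elements $S_n^{-1} f \in W_n$ are bounded in $V$
by~(\ref{eapriori}). By Lemma~\ref{llimit} every weak limit $u$ of a
subsequence satisfies $S_\infty u = f$. Hence
$S_n^{-1} f \to S_\infty^{-1} f$ weakly. So
$S_n^{-1} \pi_{\BD(G)} \to S_\infty^{-1} \pi_{\BD(G)}$ in the weak operator
topology on $\cl(V)$, and both statements follow from Lemma~\ref{lwot}(b)
with $K = j$.
\end{proof}

\end{document}
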